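\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tay}{\operatorname{Tay}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fy}{{\mathfrak y}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Sparse Nullstellensatz, mixed volumes and ideal membership}
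\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in the sparse Nullstellensatz of Tuitman, D'Andrea and Jeronimo the Newton polytopes can be replaced by one-dimensional stars, over any field. For $n+1$ polynomials with $n$-dimensional polytopes and boundedly many terms, the size of the resulting B\'ezout identity is a bounded multiple of the mixed volumes, which is the optimal order. We also drop every hypothesis on the zeroes: in characteristic zero, ideal membership for Laurent polynomials has a linear degree bound, with a constant depending only on the number of terms of the generators.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $K$ be a field and $R:=K[t_1^{\pm1},\ldots,t_n^{\pm1}]$. By Hilbert's Nullstellensatz, $f_1,\ldots,f_k\in R$ have no common zero in the torus $\T^n:=(\overline K^*)^n$ exactly when they satisfy a \emph{B\'ezout identity}
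\begin{equation}\label{bez}
1=g_1f_1+\cdots+g_kf_k,\qquad g_i\in R.
\end{equation}
A \emph{sparse Nullstellensatz} prescribes finite sets containing the supports of the $g_i$. It turns \eqref{bez} into a linear system with one unknown for each prescribed exponent, so these sets should be as small as possible.

Throughout, $\cA_1,\ldots,\cA_k\subset\Z^n$ are finite sets and
$$f_i=\sum_{a\in\cA_i}f_{i,a}t^a\neq0,$$
where some coefficients may vanish. We put $P_i:=\conv(\cA_i)$ and $P:=P_1+\cdots+P_k$. When $P$ is $n$-dimensional, each $f_i$ is a section of a line bundle on the toric variety $X_P\supset\T^n$, see Section~\ref{toric}. Common zeroes in $X_P\setminus\T^n$ are called \emph{zeroes at infinity}. For $Q\subset\R^n$, we write $R(Q)$ for the space of Laurent polynomials supported in $Q$.

Our starting point is the following result of D'Andrea and Jeronimo. It refines the case $Q=\{0\}$, $\delta=0$ due to Tuitman \cite{Tui11}, which in turn goes back to the theorem of Canny and Emiris for generic systems \cite{CE00}.

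\begin{theorem}[{\cite[Theorem 1.9]{DJ24}}]\label{DJ}
Let $K$ have characteristic zero, $\dim P=n$, $Q$ be an integral polytope and $\delta\in((-1,1)\cap\Q)^n$. If $f_1,\ldots,f_k$ have no common zeroes in $X_P$, then every $g\in R(P+Q+\delta)$ equals $\sum_ig_if_i$ for some $g_i\in R(\sum_{j\ne i}P_j+Q+\delta)$.
\end{theorem}

\begin{example}\label{run}
We will follow the example used in \cite{DJ24}, where $n=2$, $k=3$ and
$$\cA_1=\{(0,0),(1,1)\},\quad \cA_2=\{(0,0),(2,1),(1,2)\},\quad \cA_3=\{(0,0),(2,1),(0,1)\}.$$
Tuitman's supports for $g_1,g_2,g_3$ have $11,7,7$ points. The shifts $\delta$ chosen in \cite{DJ24} lower this to $7,5,4$ or to $8,4,4$.
\end{example}

We show that most of the Minkowski sum is not needed. Choose points $p_i\in P_i$ and, for each $a\in\cA_i$, a continuous path $\gamma_{i,a}$ inside $P_i$ from $p_i$ to $a$. Set
$$S_i:=\bigcup_{a\in\cA_i}\big(a-\gamma_{i,a}([0,1])\big).$$
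This set contains $0$ and $\cA_i-p_i$. For straight paths it is the star $\bigcup_{a}[0,a-p_i]\subset P_i-p_i$. For $I\subset\{1,\ldots,k\}$ we abbreviate $P_I:=\sum_{i\in I}P_i$, and likewise $S_I$ and $p_I$. Let $\cI$ be the family of those $I$ with $\#(I\setminus\{k\})\le n$, and define
\begin{equation}\label{B}
B_i:=\bigcup_{i\in I\in\cI}\big(S_{I\setminus\{i\}}-p_i\big).
\end{equation}
Each piece of $B_i$ is a translated sum of at most $n$ stars, however large $k$ is. Our first result allows common zeroes in the torus.

\begin{theorem}\label{main}
Let $K$ be any field and $\dim P=n$, and suppose that $f_1,\ldots,f_k$ have no zeroes at infinity. Let $g\in\langle f_1,\ldots,f_k\rangle$, and let $T\subset\R^n$ be a path-connected set containing $\supp(g)$. Then $g=\sum_ig_if_i$ with $g_i\in R(T+B_i)$.
\end{theorem}

The case $g=1$ gives the following Nullstellensatz.

\begin{theorem}\label{nss}
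Let $K$ be any field and $\dim P=n$. The following are equivalent:
\begin{enumerate}
\item $f_1,\ldots,f_k$ have no common zeroes in $X_P$;
\item for every choice of the points $p_i$ and the paths $\gamma_{i,a}$, there is a B\'ezout identity with $g_i\in R(B_i)$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{nss} implies Theorem \ref{DJ}, over any field and with any subset $Q'\subset\R^n$ in place of $Q+\delta$. Indeed, write a lattice point of $P+Q'$ as $b=p_1+\cdots+p_k+q$ with $p_j\in P_j$ and $q\in Q'$. With straight paths $b+B_i\subset\sum_{j\neq i}P_j+q$, so it suffices to multiply \eqref{bez} by $t^b$.

For ordinary polynomials of degrees $d_1\ge\cdots\ge d_k\ge1$ without common zeroes in $\P^n$, take straight paths and $p_i=(\varepsilon,\ldots,\varepsilon)$ with $\varepsilon$ slightly below $1/(n+1)$. Then the $g_i$ are polynomials and $\deg(g_if_i)\le d_1+\cdots+d_n+d_k-n$. This recovers a bound of Lazard's type \cite{Laz83}, while Theorem \ref{DJ} involves all $k$ degrees.
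\end{remark}

The size of $B_i$ is governed by mixed volumes. For $\#J=n$, let $MV(J)$ be the mixed volume of $(P_j)_{j\in J}$, normalized as in Bernstein's theorem \cite{Ber75}. If $k=n+1$, we put $M_i:=MV(\{1,\ldots,n+1\}\setminus\{i\})$.

\begin{theorem}\label{size}
$^{}$
\begin{enumerate}
\item Suppose that $k\ge n+1$, and that $\dim P_j=n$ and $\#\cA_j\le s$ for all $j$. With $p_j\in\cA_j$ and straight paths,
$$\#(B_i\cap\Z^n)\le(2s-2)^n\sum_{I\supset\{i,k\},\ \#I=n+1}MV(I\setminus\{i\}).$$
For $k=n+1$ the right hand side is $(2s-2)^nM_i$.
\item Suppose that $k=n+1$, that all $M_j$ are positive, and that the sets $\cA_j-\cA_j$ together generate $\Z^n$. If $K$ has characteristic zero and the $f_{j,a}$ are algebraically independent over $\Q$, then in every B\'ezout identity $g_i$ has at least $M_i$ terms.
\end{enumerate}
\end{theorem}

Thus, when both parts apply, Theorem \ref{nss} is optimal up to a factor depending only on $n$ and $s$. Theorem \ref{DJ} is not. If $\cA_2,\ldots,\cA_{n+1}$ are the vertex set of the standard simplex and $\cA_1=d\cA_2$, its support for $g_2$ has at least of the order of $d^n$ points, and ours has at most $(2n)^nd$. Sometimes the lower bound is attained exactly.

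\begin{example}
In Example \ref{run}, take straight paths, $p_1=0$ and $p_2=p_3=\varepsilon(2,3)$ with $\varepsilon>0$ small. A nonzero lattice point of $B_i$ lies in a parallelogram $[0,a]+[0,a']$, where $a$ and $a'$ come from the two other supports, and it remains there when moved slightly in the direction $(2,3)$. Listing these points gives
$$B_1\cap\Z^2\subset\{(0,0),(0,1),(1,1),(2,2)\},\qquad B_2\cap\Z^2,\ B_3\cap\Z^2\subset\{(0,0),(2,1)\}.$$
The cardinalities $4,2,2$ are $M_1,M_2,M_3$, so none of them can be lowered.
\end{example}

It is natural to ask for the bound $O(\max_iM_i)$ without the dependence on $s$, or without the hypothesis at infinity. Both statements are false for $n\ge2$, see Examples \ref{dense} and \ref{infty}. What survives in complete generality is a bound in terms of the polytope
$$D:=\conv\bigcup_{i=1}^k(\cA_i-\cA_i)\subset P-P.$$

\begin{theorem}\label{memb}
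For every $r$ there is an integer $\lambda(r)$ with the following property. Let $K$ have characteristic zero, let $n$ be arbitrary, and suppose that $\sum_i\#\cA_i\le r$. Then every $g\in\langle f_1,\ldots,f_k\rangle$ can be written as
$$g=\sum_ig_if_i\qquad\text{with}\qquad \supp(g_if_i)\subset\conv(\supp(g))+\lambda(r)D.$$
\end{theorem}

Here nothing is assumed about the zero scheme, in the torus or at infinity, nor about the number of terms of $g$. If the exponents of the $f_i$ and of $g$ have norms at most $d$ and $d'$, those of $g_if_i$ have norm at most $d'+2\lambda(r)d$. The theorem fails in positive characteristic (Example \ref{charp}). It also fails in polynomial rings, where binomials already force doubly exponential degrees \cite{MM82}. Our proof does not give an explicit value of $\lambda(r)$, and we do not know the best dependence on $s$ in Theorem \ref{size}.

Earlier sparse results that allow zeroes at infinity include \cite{Som99,EL99,HJS18}. They concern the Nullstellensatz rather than arbitrary members of an ideal, and their dilation factors or degree bounds grow with volumes or mixed volumes. Wulcan \cite{Wul11} treats membership under geometric hypotheses on the zeroes or on $g$.

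The proof of Theorem \ref{main} is a form of the B\'ezoutian construction that goes back to Dixon \cite{Dix09}, with divided differences replaced by paths. The use of chains on $\R^n$ to resolve the diagonal of a torus comes from \cite{BS98,HHL24}. For Theorem \ref{memb} we combine a Skoda type theorem from \cite{EL99} with two older ideas. One is to bound orders of vanishing by Khovanskii's theory, as Gabrielov did \cite{Gab95}. The other is to describe ideals by differential operators, as in the theory of Ehrenpreis and Palamodov \cite{Pal70}; see also \cite{BY86} for exponential polynomials.

Section \ref{tools} collects the background. Theorems \ref{main} and \ref{nss} are proved in Section \ref{s3}, Theorem \ref{size} in Section \ref{s4}, and Theorem \ref{memb} in Section \ref{s5}.

\section{Background and tools}\label{tools}

\subsection{Toric varieties}\label{toric}
Our reference is \cite{CLS11}. Suppose that $\dim P=n$. For a maximal cone $\sigma$ of the normal fan $\Sigma_P$, each $P_i$ has a vertex $v_{i,\sigma}$ with $P_i\subset v_{i,\sigma}+\sigma^\vee$. The corresponding chart of $X_P$ has coordinate ring $R(\sigma^\vee)$, and the common zeroes of the system in this chart are those of the functions $t^{-v_{i,\sigma}}f_i$.

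\begin{lemma}\label{local}
Suppose that $f_1,\ldots,f_k$ have no zeroes at infinity. Let $\sigma$ be a cone contained in a cone of $\Sigma_P$, and $m\ge1$. There are $u_1,\ldots,u_k\in R$ such that $\supp(u_i)+P_i\subset\sigma^\vee$, and such that every exponent $b$ of $1-\sum_iu_if_i$ satisfies $\langle b,w\rangle\ge m$ for all nonzero $w\in\sigma\cap\Z^n$.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is a maximal cone of $\Sigma_P$. The complement of the torus in its chart is defined by the ideal $\mathfrak b$ spanned by the monomials interior to $\sigma^\vee$. By Hilbert's Nullstellensatz, there is $\epsilon\in\mathfrak b$ such that $1-\epsilon$ lies in the ideal of $R(\sigma^\vee)$ generated by the $t^{-v_{i,\sigma}}f_i$. Then so does $1-\epsilon^m$.
\end{proof}

Now let $K=\C$, and let $X$ be a smooth projective toric variety whose fan refines the normal fan of an integral polytope $\Pi$. Then $\Pi$ defines a nef line bundle $L_\Pi$ with space of sections $R(\Pi)$. If $\dim\Pi=n$, then $L_\Pi$ is big, and $H^0(K_X+L_\Pi)$ is spanned by the monomials interior to $\Pi$. Let $v$ be a divisorial valuation and $u:=(v(t_1),\ldots,v(t_n))$. As a section of $L_\Pi$, an element $h\in R(\Pi)$ vanishes along $v$ to order $v(h)-\min_{b\in\Pi}\langle b,u\rangle\ge0$.

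\begin{theorem}[{\cite[Proposition 1.1(ii) and proof of Lemma 2.1]{EL99}}]\label{skoda}
Let $X$ be a smooth complex projective variety of dimension $n$, and $q_1,\ldots,q_l$ sections of a line bundle $L$, not all zero. Let $Y\to X$ be the normalized blow-up of the ideal sheaf they generate, and $Z$ the divisor on $Y$ defined by this ideal. Let $L'$ be such that $L'-(n+1)L$ is big and nef. If the pull-back of $h\in H^0(K_X+L')$ vanishes on $(n+1)Z$, then $h=\sum_ih_iq_i$ with $h_i\in H^0(K_X+L'-L)$.
\end{theorem}

\subsection{Singular chains}
Let $C$ be the singular chain complex of $\R^n$ with coefficients in $K$. The shuffle product followed by the addition $\R^n\times\R^n\to\R^n$ makes $C$ an associative differential graded algebra \cite[\S\S5--6]{EM53}. The $0$-simplex $[x]$ is central and acts by translation by $x$. The product of two simplices is a combination of simplices lying in the Minkowski sum of their images.

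Let $G$ be the complex of chains of $\R^n$ relative to $\R^n\setminus\{0\}$. It has as a basis the simplices whose image contains $0$. Its only nonzero homology group is $H_n(G)\simeq K$. For $Y\subset\R^n$, let $G(Y)\subset G$ be the subcomplex spanned by the simplices contained in $Y$.

If $\sigma\neq\{0\}$ is a strongly convex cone, then $G(\sigma^\vee)$ is exact. Indeed, both $\sigma^\vee$ and $\sigma^\vee\setminus\{0\}$ are star-shaped with respect to an interior point of $\sigma^\vee$.

\subsection{Fewnomials}
The next statement is Khovanskii's bound for real exponential-trigonometric systems, applied to real and imaginary parts.

\begin{theorem}[{\cite[\S1.4]{Kho91}}]\label{khov}
For all $n,m$ there is an integer $N_0(n,m)$ with the following property. Let $\mathcal B\subset\R^n$ have at most $m$ elements. Consider $n$ equations in $z\in\C^n$, each a complex linear combination of $1$, $z_1,\ldots,z_n$ and the $e^{\langle b,z\rangle}$, $b\in\mathcal B$. They have fewer than $N_0(n,m)$ nondegenerate solutions satisfying $|\langle b,\operatorname{Im}z\rangle|<\pi/2$ for all $b\in\mathcal B$.
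\end{theorem}

\section{Proof of Theorems \ref{main} and \ref{nss}}\label{s3}

To prove Theorem \ref{main}, we may assume that $g=\sum_ac_at^a\ne0$ and, after multiplying by a monomial, that $0\in T$.

Let $\Lambda$ be the Koszul complex of $f_1,\ldots,f_k$. It is the exterior algebra over $R$ on $e_1,\ldots,e_k$, with $\partial e_i=f_i$, and has the $K$-basis $t^be_I$. Fix $\chi\in\Lambda_1$ with $\partial\chi=g$. Let $W\subset\Lambda$ be spanned by the $t^be_L$ such that
$$b\in T-p_L+S_{I\setminus L}\qquad\text{for some } I \text{ with }L\subset I\in\cI.$$
Since $\cA_j-p_j\subset S_j$, this is a subcomplex. We have $g\in W_0$ and $W_1=\bigoplus_iR(T+B_i)e_i$, so we must show that $g$ is a boundary in $W$. By the K\"unneth formula, it is enough to show that
\begin{equation}\label{goal}
g\otimes o\ \text{ is a boundary in }W\otimes_KG,
\end{equation}
where $o$ is a cycle generating $H_n(G)$.

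\smallskip
\noindent\emph{Step 1: a chain map.}
We work in the differential graded algebra $\Lambda\otimes_KC$, and write a bar for the projection onto $\Lambda\otimes_KG$. The formula $\iota(t^a):=t^a\otimes[a]$ defines a ring homomorphism from $R$ to the center of this algebra. We still write $g$ for $g\otimes[0]$. For $a\in\supp(g)$, choose a path $\gamma_a$ from $0$ to $a$ such that $a-\gamma_a$ lies in $T$. Set
$$H_i:=e_i\otimes[p_i]+\sum_{a\in\cA_i}f_{i,a}t^a\otimes\gamma_{i,a},\qquad H:=\sum_ac_at^a\otimes\gamma_a.$$
Then $\partial H_i=\iota(f_i)$ and $\partial H=\iota(g)-g$. By the Leibniz rule,
$$\Phi(t^be_{i_1}\wedge\cdots\wedge e_{i_q}):=\iota(t^b)H_{i_1}\cdots H_{i_q}\qquad(i_1<\cdots<i_q)$$
defines a chain map $\Phi:\Lambda\to\Lambda\otimes C$, with $\Phi(gx)=\iota(g)\Phi(x)$.

\begin{lemma}\label{supp}
If $I\in\cI$, then $\overline{\Phi(t^be_I)}$ and $\overline{g\Phi(t^be_I)}$ lie in $W\otimes G(b+P_I)$, and $\overline{H\Phi(t^be_I)}$ lies in $W\otimes G$.
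\end{lemma}

\begin{proof}
The element $\Phi(t^be_I)$ is a combination of terms $t^{b+\sum a_j}e_L\otimes\kappa$. Here $L\subset I$, the sums run over $j\in I\setminus L$, $a_j\in\cA_j$, and $\kappa$ is a simplex in
\begin{equation}\label{where}
b+p_L+\sum\gamma_{j,a_j}([0,1])\subset b+P_I.
\end{equation}
If such a term survives the projection, then $0=b+p_L+\sum z_j$ with $z_j$ on $\gamma_{j,a_j}$. Hence
$$b+\sum a_j=-p_L+\sum(a_j-z_j)\in-p_L+S_{I\setminus L}.$$
Since $T$ contains $0$ and $\supp(g)$, this proves the first two claims. For the third, the exponent gains a summand $a\in\supp(g)$, and the equation becomes $0=z+b+p_L+\sum z_j$ with $z$ on $\gamma_a$. So the right hand side above gains the summand $a-z\in T$.
\end{proof}

Call $x\in\Lambda$ \emph{remote} if, for each of its terms $t^be_I$, the polytope $b+P_I$ is at distance more than $\rho$ from the origin. The inclusion \eqref{where} holds for every $I$. We can therefore fix $\rho$, depending on $H$, $\chi$ and the $P_i$, so large that
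\begin{equation}\label{remote}
\overline{\Phi(x)}=\overline{g\Phi(x)}=\overline{H\Phi(x)}=\overline{\Phi(\chi\wedge x)}=0\qquad\text{for all remote }x.
\end{equation}

\smallskip
\noindent\emph{Step 2: a representative of $g\otimes o$.}
Let $\Sigma$ be the common refinement of $\Sigma_P$ and the fan of coordinate orthants, so that $\sigma\subset\sigma^\vee$ for all $\sigma\in\Sigma$. For each nonzero $\sigma\in\Sigma$, pick a lattice point $w_\sigma$ in its relative interior.

Let $F_q$ be the $K$-vector space with basis the flags $\tau=(\sigma_1\subsetneq\cdots\subsetneq\sigma_q)$ of nonzero cones of $\Sigma$, for $0\le q\le n$. Put $\partial\tau:=\sum_j(-1)^{j-1}\tau\setminus\sigma_j$. Up to a shift, $F$ is the augmented chain complex of a triangulated $(n-1)$-sphere. Let $\omega\in F_n$ be its fundamental cycle. The affine simplices
$$\Delta_\tau:=[w_{\sigma_1},\ldots,w_{\sigma_q},0]$$
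triangulate a neighborhood of $0$, and the face opposite to $0$ does not contain $0$. So $\tau\mapsto\Delta_\tau$ is a chain map $F\to G$ which sends $\omega$ to a generator $o$ of $H_n(G)$. Define $\beta(\tau):=g\otimes\Delta_\tau$.

Apply Lemma \ref{local} to each nonzero $\sigma\in\Sigma$, with $m>\rho\max_{\sigma'}|w_{\sigma'}|$. This gives $u^\sigma=\sum_iu_ie_i\in\Lambda_1$ with $\partial u^\sigma=1-\epsilon_\sigma$. Set $U(\tau):=u^{\sigma_1}\wedge\cdots\wedge u^{\sigma_q}$ and $U(\emptyset):=1$. For $q\geq 1$, each term $t^be_I$ of $U(\tau)$ has $\#I\le n$ and
$$b+P_I\subset\sigma_1^\vee+\cdots+\sigma_q^\vee=\sigma_1^\vee.$$
The difference $\partial U(\tau)-U(\partial\tau)$ is a signed sum of the elements $\epsilon_{\sigma_j}U(\tau\setminus\sigma_j)$. For each of their terms, $\langle\cdot,w_{\sigma_1}\rangle\ge m$ on $b+P_I$, so this difference is remote. By Lemma \ref{supp} and \eqref{remote},
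$$\alpha(\tau):=\overline{g\Phi(U(\tau))}$$
defines a chain map $F\to W\otimes G$.

We have $\alpha(\emptyset)=\beta(\emptyset)$. For $\tau\ne\emptyset$, both $\alpha(\tau)$ and $\beta(\tau)$ lie in $W\otimes G(\sigma_1^\vee)$; for $\beta$ this follows from $\sigma_q\subset\sigma_q^\vee\subset\sigma_1^\vee$. This subcomplex is exact, and it contains the corresponding subcomplexes of all nonempty subflags of $\tau$. Starting from $h(\emptyset):=0$, we can thus choose inductively $h(\tau)\in W\otimes G(\sigma_1^\vee)$ whose boundary is the cycle $\alpha(\tau)-\beta(\tau)-h(\partial\tau)$.

Put $\phi:=U(\omega)\in\Lambda_n$. Since $\partial\omega=0$, the element $\partial\phi$ is remote, and $\overline{g\Phi(\phi)}-g\otimes o=\partial h(\omega)$. Moreover
$$\partial(H\Phi(\phi))=\Phi(g\phi)-g\Phi(\phi)-H\Phi(\partial\phi).$$
By Lemma \ref{supp} and \eqref{remote}, it follows that $\overline{\Phi(g\phi)}$ is homologous to $g\otimes o$ in $W\otimes G$.

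\smallskip
\noindent\emph{Step 3: this representative is a boundary.}
Consider the cycle
$$z:=\partial(\chi\wedge\phi)=g\phi-\chi\wedge\partial\phi\in\Lambda_n.$$
By \eqref{remote}, $\overline{\Phi(z)}=\overline{\Phi(g\phi)}$. Dividing $f_k$ by the term at a vertex of its Newton polytope gives $1-\epsilon$, where some linear form is positive on $\supp(\epsilon)$. For $l$ large, $\epsilon^lz$ is remote. Write $1-\epsilon^l=yf_k$ with $y\in R$. Then $\partial(ye_k\wedge z)=z-\epsilon^lz$, so
$$\overline{\Phi(z)}=\partial\,\overline{\Phi(ye_k\wedge z)}.$$
All the terms of $ye_k\wedge z$ have $I\in\cI$. By Lemma \ref{supp}, the right hand side is a boundary in $W\otimes G$. This proves \eqref{goal}, and with it Theorem \ref{main}. \qed

\begin{proof}[Proof of Theorem \ref{nss}]
If (1) holds, then $1\in\langle f_1,\ldots,f_k\rangle$, and (2) is Theorem \ref{main} with $g=1$ and $T=\{0\}$. Conversely, for a maximal cone $\sigma$ of $\Sigma_P$, take $p_i=v_{i,\sigma}$ and straight paths. Then $B_i\subset\sigma^\vee-v_{i,\sigma}$, so (2) shows that the $t^{-v_{i,\sigma}}f_i$ generate the unit ideal of $R(\sigma^\vee)$.
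\end{proof}

\section{Proof of Theorem \ref{size}}\label{s4}

(1) Since $0\in S_j$, only the sets $I\supset\{i,k\}$ with $\#I=n+1$ matter in \eqref{B}. Put $J:=I\setminus\{i\}$. The set $S_J$ is a union of at most $(s-1)^n$ zonotopes $\sum_{j\in J}[0,w_j]$ with $w_j\in\cA_j-p_j$. The number of lattice points in such a zonotope is $\sum_{J'}m(J')$, where $J'\subset J$ runs over the subsets indexing linearly independent vectors, and $m(J')$ is the gcd of the maximal minors of these vectors \cite[Theorem 2.2]{Sta91}.

As the $P_j$ are $n$-dimensional, $(w_j)_{j\in J'}$ extends to a basis of $\R^n$ by one vector of $\cA_j-p_j$ for each $j\in J\setminus J'$. The determinant of this basis is a nonzero multiple of $m(J')$. Its absolute value is a mixed volume of segments contained in the $P_j$, so it is at most $MV(J)$. Each zonotope therefore has at most $2^nMV(J)$ lattice points, which proves (1).

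\smallskip
(2) By symmetry, let $i=n+1$. Let $E\subset\overline K$ be the algebraic closure of the field generated by the coefficients of $f_1,\ldots,f_n$. By Bernstein's theorem, these polynomials have $M_{n+1}$ distinct common zeroes in $(E^*)^n$. For each such zero $\xi$, the value $f_{n+1}(\xi)$ is a linear form over $E$ in the algebraically independent elements $f_{n+1,a}$.

We claim that no two of these forms are proportional. Otherwise there are zeroes $\xi$ and $\zeta\xi$, with $\zeta\ne1$, such that
$$J:=\{j:\ a\mapsto\zeta^a\text{ is constant on }\cA_j\}$$
contains $n+1$. The set $J$ is a proper subset of $\{1,\ldots,n+1\}$, because the differences generate $\Z^n$. The positivity of the $M_j$ then gives $\dim P_J\ge\#J$. So the pairs $(\xi,\zeta)$ with a given $J$ form a variety over $\Q$ of dimension at most $2n-\#J$. Each pair imposes one linear condition on $f_j$ for $j\in J\setminus\{n+1\}$, and two for $j\notin J$, in total $2n-\#J+1$ independent conditions. Hence the coefficients of $f_1,\ldots,f_n$ lie in a proper subvariety defined over $\Q$, a contradiction.

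Reciprocals of pairwise nonproportional linear forms are linearly independent. So the $M_{n+1}$ elements $g_{n+1}(\xi)=1/f_{n+1}(\xi)$ are linearly independent over $E$. They all lie in the $E$-span of the coefficients of $g_{n+1}$, which proves (2). \qed

\smallskip
The first example below shows what bent paths can gain. The other two show the limits of the bound by mixed volumes. In all three, $k=n+1$.

\begin{example}
Let all the $\cA_j$ consist of the lattice points of $\prod_l[0,d_l]$, with $d_l\geq1$. Take $p_j=(\varepsilon,\ldots,\varepsilon)$ with $0<\varepsilon<1/(n+1)$, and paths that change the coordinates one at a time, in the order $n,\ldots,1$. A point of $S_j$ has the form $(a_1-\varepsilon,\ldots,a_{l-1}-\varepsilon,*,0,\ldots,0)$ for some $l$, its \emph{type}.

Let $b\in B_i\cap\Z^n$. Every type $l$ occurs among the $n$ summands of $b+p_i$, since otherwise $b_l\notin\Z$. So each occurs once, and $0\le b_l<(n-l+1)d_l$. This leaves $n!\,d_1\cdots d_n=M_i$ points, instead of the roughly $n^nd_1\cdots d_n$ of Theorem \ref{DJ}. These are the supports in the Sylvester type resultant formulas of \cite{Dix09,SZ94}.
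\end{example}

\begin{example}\label{dense}
Let $f_1$ be dense of degree $d$, and $f_2,\ldots,f_{n+1}$ dense of degree one, with algebraically independent coefficients over $\Q$. All $M_i$ are at most $d$. In any B\'ezout identity $g_1\neq0$, because $f_2,\ldots,f_{n+1}$ have a common zero. So the coefficients of $f_1$ lie in the field generated by those of $f_2,\ldots,f_{n+1}$ and of the $g_i$. Comparing transcendence degrees, the $g_i$ have at least $\binom{n+d}{n}$ terms in total.
\end{example}

\begin{example}\label{infty}
In characteristic zero, let
$$f_1=2+\prod_{l=1}^n(t_l^d-1),\qquad f_2=\cdots=f_{n+1}=\prod_{l=1}^n(t_l-1).$$
Each has $2^n$ terms, they have no common zero in $\T^n$, and all $M_i$ are at most $n!\,d$. Put $\Gamma:=\prod_l(1+t_l+\cdots+t_l^{d-1})$, so that $\Gamma f_2=f_1-2$. Any B\'ezout identity gives
$$-2(g_2+\cdots+g_{n+1})\equiv\Gamma\pmod{f_1}.$$
The monomials of $\Gamma$ are a basis of $R$ over $K[t_1^{\pm d},\ldots,t_n^{\pm d}]$, and $f_1$ is a nonunit of this subring. So $g_2+\cdots+g_{n+1}$ has a term in each of the $d^n$ classes modulo $d\Z^n$. Here $D=[-d,d]^n$, so the supports in Theorem \ref{memb} have the optimal order of magnitude for this system.
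\end{example}

\section{Proof of Theorem \ref{memb}}\label{s5}

We begin with three reductions. Multiplying the $f_i$ by monomials, we may assume that $0\in\cA_i$, so that $f_i\in R(D)$. Splitting $g$ according to the cosets of the lattice $\Z^n\cap\R D$, we may assume that $\dim D=n$. Then $n,k\le r$, the case $n=0$ is trivial, and we may fix $n$ and $k$. Finally, the assertion is the solvability of a linear system over a finitely generated extension of $\Q$, so we may assume that $K=\C$.

In this section $D$ denotes any $n$-dimensional integral polytope with $D=-D$, and $Q$ any integral polytope. The proof is a Noetherian induction based on two division results.

\begin{proposition}\label{div}
For every $m$ there are positive integers $e$ and $c$, depending only on $n$ and $m$, with the following property. Let $q_1,\ldots,q_l,\eta\in R(D)$, where $\eta\ne0$ and each $q_i$ has at most $m$ terms. If $h\in R(Q)$ belongs to $\langle q_1,\ldots,q_l\rangle^{n+1}R[1/\eta]$, then
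$$\eta^eh\in\sum_iq_i\,R(Q+cD).$$
\end{proposition}

\begin{proof}
We may assume that the $q_i$ are nonzero. Let $X$ be a smooth projective toric variety whose fan refines the normal fans of $D$ and $Q$. View the $q_i$ as sections of $L:=L_D$, and let $Y$ and $Z$ be as in Theorem \ref{skoda}. Let $V$ be a component of $Z$ and $v$ its valuation, and set
$$u:=(v(t_1),\ldots,v(t_n)),\qquad w:=\max_{b\in D}\langle b,u\rangle,\qquad \nu:=\min_iv(q_i).$$
The multiplicity of $V$ in $Z$ is $\nu+w$. With $N_0:=N_0(n,nm)$ and $N:=4N_0$, we claim that
\begin{equation}\label{nu}
\nu\le N\max(w,1).
\end{equation}

Suppose not, and say $\nu=v(q_1)$. The variety $Y$ is finite over the blow-up, which is a subvariety of $X\times\P^{l-1}$. So the image of $V$ there has dimension $n-1$. It meets an affine chart whose coordinate ring is generated by monomials and by the quotients $q_i/q_1$. Among these generators choose $\xi_1,\ldots,\xi_{n-1}$ whose restrictions to $V$ are algebraically independent.

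Let $y$ be a general point of $V$. Then $Y$ and $V$ are smooth at $y$, and the $\xi_j$ are nonzero at $y$ and restrict to local coordinates on $V$. Near $y$, the divisors $Z$, $\operatorname{div}(q_1)$ and $\operatorname{div}(t_j)$ are multiples of $V$. In particular $t$ embeds the complement of $V$ in a neighborhood of $y$ as an open subset of $\T^n$. Choose a local analytic equation $x$ of $V$ with $q_1=x^\nu$. In the coordinates $(\xi,x)$ we have
$$t_j=c_j\,x^{u_j}\exp(\epsilon_j),$$
with $c_j\in\C^*$ and $\epsilon_j$ holomorphic and zero at $y$.

Substitute $t_j=c_j\exp(z_j)$. For small $\rho>0$, consider the following $n$ equations in $z$:
\begin{itemize}
\item $\langle b,z\rangle=0$, for each $\xi_j$ of the form $t^b$;
\item $q_i-\xi_j(y)q_1=0$, for each $\xi_j$ of the form $q_i/q_1$;
\item $q_1=\rho^\nu$.
\end{itemize}
They involve at most $nm$ exponentials, all with exponents in $D$. Put $z=u\log x+\epsilon$, for any branch of the logarithm. This is a local biholomorphism from the coordinates $(\xi,x)$ to the coordinates $z$. If $\xi_j=t^b$, then $\langle b,u\rangle=0$ and $\langle b,z\rangle=\langle b,\epsilon\rangle$ is the principal logarithm of $\xi_j/\xi_j(y)$. So, up to nonvanishing factors, the equations become $\xi=\xi(y)$ and $x^\nu=\rho^\nu$. We obtain nondegenerate solutions
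$$\xi=\xi(y),\qquad \log x=\log\rho+2\pi\sqrt{-1}\,\kappa/\nu,\qquad \kappa=0,\ldots,N_0-1.$$
They give distinct points of the torus, because $\nu>N_0$. For $b\in D$, as $\rho\to0$ the quantity $|\langle b,\operatorname{Im}z\rangle|$ tends to
$$2\pi\kappa|\langle b,u\rangle|/\nu\le2\pi N_0w/\nu<\pi/2.$$
This contradicts Theorem \ref{khov}, and proves \eqref{nu}.

Now set $e:=(n+1)N$, $c:=e+(n+1)(N+1)$ and $\Pi:=Q+cD$. As a section of $L_\Pi$, the polynomial $\eta^eh$ vanishes along $V$ to order
$$\Big(v(h)-\min_{b\in Q}\langle b,u\rangle\Big)+e\,(v(\eta)+w)+(n+1)(N+1)w.$$
The three summands are nonnegative, and one of them is at least $(n+1)(\nu+w)$:
\begin{itemize}
\item If $u\ne0$, then $w\ge1$, and the third one is, by \eqref{nu}.
\item If $u=0$ and $v(\eta)>0$, then $w=0$, and the second one is, by \eqref{nu}.
\item If $u=0$ and $v(\eta)=0$, then $v\ge0$ on $R[1/\eta]$, and the first one is, by the hypothesis on $h$.
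\end{itemize}
So this section vanishes on $(n+1)Z$. As $0$ is interior to $D$, the monomial $1$ is a section of $K_X+L$. Multiplying by it, we apply Theorem \ref{skoda} with $L':=L_\Pi+L$. The resulting coefficients lie in $H^0(K_X+L_\Pi)\subset R(\Pi)$.
\end{proof}

To treat all systems at once, we regard the terms and their exponents as indeterminates. Let
$$A:=\Q[x_{ij},a_{ijl}],\qquad 1\le i\le k,\quad 1\le j\le r,\quad 1\le l\le n,$$
and $F_i:=\sum_jx_{ij}$. Define commuting derivations $\theta_1,\ldots,\theta_n$ of $A$ by $\theta_l(x_{ij})=a_{ijl}x_{ij}$, and by letting them kill all the variables $a_{ijl'}$.

A \emph{specialization} is a polytope $D$ together with a homomorphism $A\to R$ that sends each $x_{ij}$ to a scalar multiple of some $t^{b_{ij}}$ with $b_{ij}\in D$, and $a_{ijl}$ to the $l$-th coordinate of $b_{ij}$. Every system under consideration is the image of $F_1,\ldots,F_k$ under a specialization. We write $f_i$ for the image of $F_i$, and use the same symbol for other elements of $A$ and their images. Two facts will be used repeatedly:
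\begin{itemize}
\item $\theta_l$ corresponds to $t_l\,\partial/\partial t_l$, which preserves each space $R(Q)$;
\item for each $y\in A$ there is an $m$ such that, under every specialization, $y$ has at most $m$ terms and lies in $R(mD)$.
\end{itemize}
By a differential operator we mean a polynomial in $\theta_1,\ldots,\theta_n$ with coefficients on the left.

\begin{proposition}\label{oper}
Let $\fp\subset A$ be a prime ideal and $M\ge1$. There are $\eta\in A\setminus\fp$ and differential operators $\Theta_1,\ldots,\Theta_k$ with coefficients in $A[1/\eta]$ with the following property. For every specialization in which $\eta\neq0$, and with $R':=R[1/\eta]$,
$$g-\sum_if_i\,\Theta_i(g)\in\fp^MR'\qquad\text{for all }g\in\langle f_1,\ldots,f_k\rangle R'+\fp^MR'.$$
\end{proposition}

\begin{proof}
Let $E$ be the fraction field of $A/\fp$. Choose $y_1,\ldots,y_d\in\fp$ whose gradients $(\theta_1y_j,\ldots,\theta_ny_j)$ form a basis of the subspace of $E^n$ spanned by the gradients of all elements of $\fp$. After renumbering the $\theta_l$, we have $\det(\theta_ly_j)_{l,j\le d}\notin\fp$. We make this determinant a factor of $\eta$.

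There are $A[1/\eta]$-linear combinations $\nabla_1,\ldots,\nabla_d$ of $\theta_1,\ldots,\theta_d$ with $\nabla_iy_i=1$ and $\nabla_iy_j=0$ for $j\ne i$. They commute, since each bracket is a combination of $\theta_1,\ldots,\theta_d$ that kills all the $y_j$. Put $\fy:=\langle y_1,\ldots,y_d\rangle R'$.

We first show that $\fp R'$ and $\fy$ agree locally at each point of $V(\fp R')$. The derivations $\theta_l-\sum_i\theta_l(y_i)\nabla_i$ kill the $y_j$. By the choice of the $y_j$, they preserve $\fp A[1/\eta]$, and hence $\fp R'$. They also span the tangent spaces of the smooth variety $V(\fy)$. So the restriction to $V(\fy)$ of an element of $\fp R'$ has all its derivatives zero at each point of $V(\fp R')$. As the characteristic is zero, it vanishes near such a point.

Consider the Taylor homomorphism
$$\Tay:R'\to(R'/\fp R')[Y_1,\ldots,Y_d]/\langle Y\rangle^M,\qquad g\mapsto\sum_{|\alpha|<M}\frac{\nabla^\alpha g}{\alpha!}\,Y^\alpha.$$
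Its kernel is $\fp^MR'$. One inclusion holds because $\Tay(\fp R')\subset\langle Y\rangle$. The other can be checked locally at the points of $V(\fp R')$, where $\fp R'=\fy$. There, suppose that $g=\sum_{|\alpha|=j}g_\alpha y^\alpha$ lies in the kernel, with $j<M$. Then $\alpha!\,g_\alpha\equiv\nabla^\alpha g\equiv0$ modulo $\fy$, so $g\in\fy^{j+1}$. By induction $g\in\fy^M$.

Next let $\Omega:=\sum_{|\alpha|<M}(-y)^\alpha\nabla^\alpha/\alpha!$. The sum $\nabla_i\Omega(g)$ telescopes to an element of $\fy^{M-1}$. Hence $\Tay(\Omega(g))$ is the class of $g$ in $R'/\fp R'$. Since $\Tay(y_j)=Y_j$, we get
\begin{equation}\label{section}
\Tay(y^\beta\,\Omega(g))=g\,Y^\beta.
\end{equation}

In the monomial bases, the map $(U_1,\ldots,U_k)\mapsto\sum_iU_i\Tay(f_i)$ is the specialization of a fixed matrix $\mu$ over $A[1/\eta]/\fp A[1/\eta]$. Over the field $E$ there is a matrix $\mu'$ with $\mu\mu'\mu=\mu$. Multiplying $\eta$ by an element outside $\fp$, we can lift the entries $\mu'_{(i,\beta),\alpha}$ to $A[1/\eta]$. Define
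$$\Theta_i(g):=\sum_{|\alpha|,|\beta|<M}y^\beta\,\Omega\Big(\mu'_{(i,\beta),\alpha}\frac{\nabla^\alpha g}{\alpha!}\Big).$$
By \eqref{section}, $\Tay(\sum_if_i\Theta_i(g))=\mu\mu'\Tay(g)$. For $g$ as in the statement, $\Tay(g)$ is in the image of $\mu$, so $\mu\mu'\Tay(g)=\Tay(g)$. Therefore $g-\sum_if_i\Theta_i(g)$ lies in the kernel of $\Tay$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{memb}]
Call an ideal $J=\langle q_1,\ldots,q_l\rangle\subset A$ \emph{good} if there is $\lambda$ such that, for every specialization and every $Q$,
\begin{equation}\label{good}
\langle f_1,\ldots,f_k\rangle\cap R(Q)\subset\sum_if_i\,R(Q+\lambda D)+\sum_jq_j\,R(Q+\lambda D).
\end{equation}
This does not depend on the generators of $J$. The unit ideal is good, and the theorem follows if the zero ideal is good. Suppose that some ideal is not good. Since $A$ is Noetherian, we can choose such a $J$ with maximal radical.

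Let $\fp$ be a minimal prime of $J$. There are $M\ge1$ and $\eta\notin\fp$ with
$$\fp^MA[1/\eta]\subset J^{n+1}A[1/\eta].$$
Multiply $\eta$ by the element that Proposition \ref{oper} provides for $\fp$ and $M$, and let $\Theta_i$ be the operators given there. The conclusion of that proposition persists under this further localization, because $\Tay$ extends to it with the same kernel.

Choose $m$ such that $q_1,\ldots,q_l$ and $\eta$ always have at most $m$ terms and lie in $R(mD)$. Let $e$ be the corresponding exponent in Proposition \ref{div}. By the Leibniz rule, for $e'\ge e$ large enough there are differential operators $\Theta_i'$ with coefficients in $A$ such that $\Theta_i\circ\eta^{e'}=\eta^e\,\Theta_i'$.

The ideal $J^M+\langle\eta^{e'}\rangle$ has a strictly larger radical than $J$, so it is good. Fix a specialization and $g\in\langle f_1,\ldots,f_k\rangle\cap R(Q)$. Below, $\lambda'$ and $\lambda''$ are integers independent of the specialization, of $Q$ and of $g$. We can write
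$$g=g''+\eta^{e'}g',\qquad g'\in R(Q+\lambda'D),$$
where $g''\in\langle f_1,\ldots,f_k\rangle+J^MR$ belongs to the right hand side of \eqref{good} with $\lambda=\lambda'$.

If $\eta$ specializes to zero, then $g=g''$. Otherwise Proposition \ref{oper} applies to $\eta^{e'}g'=g-g''$. It gives
$$\eta^{e'}g'=\sum_if_i\,\eta^e\,\Theta_i'(g')+\eta^eh,\qquad h:=\eta^{e'-e}g'-\sum_if_i\,\Theta_i'(g'),$$
with $h\in\fp^MR[1/\eta]\subset J^{n+1}R[1/\eta]$. Both $h$ and the $\eta^e\Theta_i'(g')$ lie in $R(Q+\lambda''D)$. By Proposition \ref{div}, applied to the polytopes $mD$ and $Q+\lambda''D$,
$$\eta^eh\in\sum_jq_j\,R\big(Q+(\lambda''+cm)D\big).$$
Hence \eqref{good} holds with $\lambda=\max(\lambda',\lambda''+cm)$. So $J$ is good, a contradiction.
\end{proof}

\begin{example}\label{charp}
Let $f_1=(t_1-1)^q$ and $f_2=1-(t_1-1)t_2$. They generate the unit ideal, and $D\subset\R\times[-1,1]$. In any B\'ezout identity, $g_1$ equals $t_2^q$ on the curve $f_2=0$. This curve has a place where $t_1=1$ and $t_2=\infty$, so $g_1f_1$ has degree at least $q$ in $t_2$. In characteristic zero, this shows that $\lambda(r)$ must grow with $r$. In characteristic $p$, with $q$ a power of $p$, the system has only five terms, so no bound as in Theorem \ref{memb} exists.
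\end{example}

\end{document}
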